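\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\amb}{\mathbf{\Delta}^0_2}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title[Linearly ordered families of Baire class $\alpha$ functions]{Universal orders for pointwise linearly ordered families of Baire class $\alpha$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elekes and Vidny\'anszky found a universal linear order for the pointwise ordered Baire class $1$ functions on an uncountable Polish space. We strengthen their theorem by an intrinsic criterion: a linear order is representable by Baire class $1$ functions iff it carries a monotone distance that we call a \emph{gauge}. It follows that a linear order covered by countably many representable suborders is representable. This answers one of their questions, in the direction opposite to the one they expected.

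We then settle their question about universal orders for the higher classes. For every $2\le\alpha<\omega_1$, the existence of a universal linear order for the Baire class $\alpha$ functions is independent of $ZFC$, even if $\mathfrak c=\aleph_2$. The same holds for the Borel functions. Finally, we show in $ZFC$ that neither of the two posets they proposed contains an isomorphic copy of the poset of Baire class $1$ functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For real functions $f,g$ on a space $X$, write $f<_pg$ if $f\le g$ everywhere and $f\neq g$. We consider this ordering on the Baire classes $\B_\alpha(X)$ and on the class $\Bor(X)$ of Borel functions. Chains of continuous functions on a Polish space have real order types. Laczkovich asked in the 1970s which order types occur in $\B_1(X)$.

\begin{definition}
For posets $P,Q$, the symbol $P\emb Q$ means that there is a strictly increasing map from $P$ to $Q$. A linear order $L$ is \emph{representable} in $Q$ if $L\emb Q$. It is \emph{universal} for $Q$ if it is representable in $Q$ and every chain of $Q$ is representable in $L$.
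\end{definition}

Let $X$ be an uncountable Polish space. Kuratowski \cite[\S24]{Kur} proved that $\omega_1$ is not representable in $\B_1(X)$, and Komj\'ath \cite{Ko} excluded Suslin lines. After further work in \cite{E,ES}, Elekes and Vidny\'anszky solved Laczkovich's problem. Let $\U$ consist of the strictly decreasing transfinite sequences in $[0,1]$ that end with $0$. Two such sequences are compared at the first place where they differ, by the usual order if that place is even and by the reverse order if it is odd. Let $\amb(X)$ be the family of sets that are both $F_\sigma$ and $G_\delta$, ordered by inclusion.

\begin{theorem}[{\cite[Main Theorem]{EV}}]\label{t:EV}
If $X$ is an uncountable Polish space, then $\B_1(X)\emb\U\emb\amb(X)\emb\B_1(X)$. In particular, $\U$ is universal for $\B_1(X)$.
\end{theorem}

Our first aim is a criterion that can be checked inside the order itself. If $d$ is a nonnegative function on the pairs $x\le y$ of a linear order $L$ and $J\subset L$ is convex, put
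\[
d(J)=\sup\{d(x,y):x\le y,\ x,y\in J\},\qquad d(\emptyset)=0.
\]
We write $J_{\le x}$ for $\{y\in J:y\le x\}$, and similarly for $\ge$, $<$ and $>$.

\begin{definition}
A \emph{gauge} on $L$ is such a function $d$, with values in $[0,1]$, satisfying:
\begin{enumerate}[(G1)]
\item $d(x,y)=0$ iff $x=y$;
\item $d(x',y')\le d(x,y)$ whenever $x\le x'\le y'\le y$;
\item if $J$ is convex, $|J|\ge2$ and $x\in J$, then $\min\{d(J_{\le x}),d(J_{\ge x})\}<d(J)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:one}
Let $X$ be a separable metrizable space that contains a Cantor set and is a continuous image of a hereditarily Baire separable metrizable space. (Every uncountable Polish or analytic space qualifies.) For a linear order $L$, the following are equivalent:
\begin{enumerate}[(1)]
\item $L\emb\B_1(X)$;
\item $L\emb\amb(X)$;
\item $L\emb\U$;
\item $L$ has a gauge;
\item $L$ is the union of countably many suborders representable in $\B_1(X)$.
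\end{enumerate}
\end{theorem}

An order as in (5) is called a \emph{blend}. Elekes \cite{E} showed that blends would be representable if duplications and completions preserved representability. Completions do not \cite{EV}, and a negative answer was expected when the question was posed again in \cite[Problem 7.2]{EV}. Theorem \ref{t:one} answers it positively. Countability is needed in (5), as $\omega_1$ shows.

The main question left open in \cite{EV} is whether Theorem \ref{t:EV} has an analogue in the whole Baire hierarchy.

\begin{problem}[{from \cite[Problem 7.1]{EV}}]\label{p:high}
Is there a universal linear order for $\B_\alpha(X)$, where $2\le\alpha<\omega_1$? Is there one for $\Bor(X)$?
\end{problem}

Komj\'ath \cite{Ko} proved that under $CH$ every linear order of size at most $\mathfrak c$ is representable in $\B_2(X)$, so the answer is positive under $CH$. In the Cohen model $\omega_2$ is not representable in $\Bor(X)$ (Kunen \cite{Kun}, Komj\'ath \cite{Ko}; see \cite{EK}). Thus the class of representable orders was known to depend on the model. This left open whether $ZFC$ proves that the class has a largest member, which is the kind of result sought in \cite{EV}.

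Let $\HH$ be the set of sequences in $\{-1,0,1\}^{\omega_1}$ with countable support, ordered lexicographically. This is Hausdorff's $\eta_1$-set.

\begin{theorem}[Main Theorem]\label{t:main}
Below, $X$ ranges over all uncountable Polish spaces.
\begin{enumerate}[(1)]
\item After adding $\aleph_2$ Cohen reals to a model of $CH$, every linear order $L$ satisfies
\[
L\emb\B_2(X)\iff L\emb\Bor(X)\iff L\emb\HH.
\]
\item It is consistent with $ZFC+\mathfrak c=\aleph_2$ that for every chain $L\subset\Bor(X)$, some chain of $\B_2(X)$ is not representable in $L$.
\end{enumerate}
Hence, for each $\B_\alpha(X)$ with $2\le\alpha<\omega_1$ and for $\Bor(X)$, the existence of a universal linear order is independent of $ZFC+\mathfrak c=\aleph_2$.
\end{theorem}

A third way to strengthen Theorem \ref{t:EV} would be to preserve incomparability as well. Two candidates for a universal poset are suggested in \cite[Problem 7.4]{EV}. One is $\amb$. The other is $USC^{<\omega_1}_{\searrow0}$, which is defined like $\U$ with pointwise ordered upper semicontinuous functions in place of reals. Both fail.

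\begin{theorem}\label{t:poset}
Let $X$ and $Y$ be Polish spaces, with $X$ uncountable. Then $\B_1(X)$ is isomorphic neither to a subposet of $\amb(Y)$ nor to a subposet of $USC^{<\omega_1}_{\searrow0}(Y)$.
\end{theorem}

Section \ref{s:one} contains the proof of Theorem \ref{t:one}. From Theorem \ref{t:EV} it uses only $\U\emb\amb(2^\omega)$, and it avoids the decomposition theorem of Kechris and Louveau \cite{KL} on which \cite{EV} relies. The Main Theorem is proved in Section \ref{s:high}, apart from one fact about forcing that is postponed to Section \ref{s:last}. Section \ref{s:poset} treats posets, and Section \ref{s:open} lists some questions that remain.

\section{Preliminaries}

We use \cite{Ke} for descriptive set theory and \cite{J} for forcing. Stronger conditions are smaller. Limit ordinals and $0$ are even. A space is \emph{hereditarily Baire} if all its closed subspaces are Baire.

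A poset has \emph{countable interpolation} if for all countable, possibly empty, subsets $A<B$ there is an $x$ with $A<x<B$. Two classical examples are $\HH$ (see \cite{H}) and $(\Q^\omega,<^*)$, where $f<^*g$ means that $f(k)<g(k)$ for all but finitely many $k$.

Call a well-ordering of a linear order $L$ \emph{tight} if the following holds for every $x\in L$. If $K$ is the set of predecessors of $x$ in the well-ordering, then $K_{<x}$ has a countable cofinal subset and $K_{>x}$ has a countable coinitial subset. An order with a tight well-ordering embeds, one point at a time, into any poset with countable interpolation.

\begin{lemma}\label{l:B2}
If $X$ is an uncountable Polish space, then $\HH\emb(\Q^\omega,<^*)\emb\B_2(X)$.
\end{lemma}

\begin{proof}
Well-order $\HH$ so that the supremum of the support is nondecreasing. Every proper initial segment of this well-ordering is a suborder of some $\{-1,0,1\}^\alpha$ with $\alpha<\omega_1$. It therefore contains neither $\omega_1$ nor $\omega_1^*$, so the well-ordering is tight. This gives the first embedding.

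With $\Q$ discrete, $\Q^\omega$ is homeomorphic to a $G_\delta$ subset of $X$. The set $\{g:g<^*f\}$ is $F_\sigma$ in $\Q^\omega$, so its characteristic function belongs to $\B_2(X)$. These sets increase strictly with $f$.
\end{proof}

Put $S=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$. ``Almost every $\delta\in S$'' means every $\delta\in S$ in some club. We often use the following closure argument. Let $(Y_\gamma)_{\gamma<\omega_2}$ be an increasing sequence of sets of size at most $\aleph_1$, with $Y_\delta=\bigcup_{\gamma<\delta}Y_\gamma$ for $\delta\in S$. Then any map from $\bigcup_\gamma Y_\gamma$ to $\omega_2$ sends $Y_\delta$ into $\delta$ for almost every $\delta\in S$.

\section{The first Baire class}\label{s:one}

\subsection{From functions to gauges}

\begin{lemma}\label{l:sum}
Let $d_n$ $(n\in\omega)$ be $[0,1]$-valued functions that satisfy \textup{(G2)} and vanish on the diagonal. Suppose that for every convex $J$ with $|J|\ge2$ and every $x\in J$, the inequality in \textup{(G3)} holds for some $d_n$. Then $d=\sum_n2^{-n-1}d_n$ is a gauge.
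\end{lemma}

\begin{proof}
Any finitely many points of a convex set $J$ lie in a single closed interval with endpoints in $J$. By (G2), it follows that $d(J)=\sum_n2^{-n-1}d_n(J)$. This gives (G3). Taking $J=[x,y]$ gives (G1), and (G2) is clear.
\end{proof}

The next proof uses the closed sets familiar from the Hausdorff--Kuratowski analysis of $\amb$ sets.

\begin{proposition}\label{p:gauge}
If $Y$ is hereditarily Baire, separable and metrizable, then every chain $L\subset\B_1(Y)$ has a gauge.
\end{proposition}

\begin{proof}
Fix a countable base of $Y$. For a basic set $B$ and rationals $p<q$, let $d_{B,p,q}(f,g)=1$ if some $t\in B$ has $f(t)<p$ and $g(t)>q$, and let it be $0$ otherwise. We apply Lemma \ref{l:sum} to these functions.

Let $J$ be convex with $|J|\ge2$, and let $h\in J$. For suitable $p<q$ the set
\[
D=\{t: f(t)<p\text{ and }g(t)>q\text{ for some }f,g\in J\}
\]
is nonempty. The sets $\overline D\cap\{h\ge q\}$ and $\overline D\cap\{h\le p\}$ are disjoint $G_\delta$ subsets of the Baire space $\overline D$. Hence some basic $B$ meets $\overline D$ and misses one of them. Then $d_{B,p,q}(J)=1$. If $B$ misses the first set, then $d_{B,p,q}(J_{\le h})=0$. If it misses the second, then $d_{B,p,q}(J_{\ge h})=0$.
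\end{proof}

\subsection{From gauges to \texorpdfstring{$\U$}{U}}

\begin{proposition}\label{p:U}
If $L$ has a gauge $d$, then $L\emb\U$.
\end{proposition}

\begin{proof}
We define sequences $(x_\alpha)$, for all $x\in L$ simultaneously, and stop each at its first zero. If the sequence of $x$ has not stopped before $\alpha$, let $J_\alpha(x)$ be the set of those $y$ whose sequence agrees with that of $x$ below $\alpha$, and put
\[
x_\alpha=\begin{cases}
d(J_\alpha(x)_{\le x})&\text{if $\alpha$ is even},\\
d(J_\alpha(x)_{\ge x})&\text{if $\alpha$ is odd}.
\end{cases}
\]
On $J_\alpha(x)$, the map $y\mapsto y_\alpha$ is nondecreasing for even $\alpha$ and nonincreasing for odd $\alpha$. By induction, all the sets $J_\alpha(x)$ are convex.

We claim that if $x_\alpha>0$, then
\[
d(J_{\alpha+1}(x))\le x_\alpha\quad\text{and}\quad x_{\alpha+1}<x_\alpha.
\]
By symmetry we may assume that $\alpha$ is even. Let
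\[
J=\bigcup_{y\in J_{\alpha+1}(x)}J_\alpha(x)_{\le y}.
\]
This is a union of nested convex sets, on each of which $d$ has the value $x_\alpha$. So $d(J)=x_\alpha$, and the first inequality follows from $J_{\alpha+1}(x)\subset J$. Moreover, $d(J_{\le x})=x_\alpha=d(J)$, so (G3) gives $d(J_{\ge x})<x_\alpha$. As $J_{\ge x}=J_{\alpha+1}(x)_{\ge x}$, this is the second inequality.

For a limit $\lambda>\alpha$, the claim gives $x_\lambda\le d(J_{\alpha+2}(x))\le x_{\alpha+1}<x_\alpha$. Thus the sequence of $x$ is strictly decreasing. It must stop at a countable ordinal, so it belongs to $\U$.

Let $x<y$. If they had the same sequence, with last index $\xi$, then both would lie in $J_\xi(x)$. One of $x_\xi,y_\xi$ would then be at least $d(x,y)>0$, which is impossible. So the sequences differ, and the monotonicity noted above puts them in the correct order.
\end{proof}

\subsection{Blends}

\begin{proposition}\label{p:blend}
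If $L=\bigcup_nL_n$ and each $L_n$ has a gauge $d_n$, then $L$ has a gauge.
\end{proposition}

\begin{proof}
For $x\le y$ in $L$, let $a_n(x,y)=d_n([x,y]\cap L_n)$. Let $b_n(x,y)=1$ if the open interval $(x,y)$ meets $L_n$, and let $c(x,y)=1$ if $x<y$. In all other cases $b_n$ and $c$ are $0$. Note that $a_n(J)=d_n(J\cap L_n)$ for convex $J$.

To apply Lemma \ref{l:sum}, let $J$ be convex with $|J|\ge2$, and let $x\in J\cap L_n$. If $|J\cap L_n|\ge2$, the required inequality holds for $a_n$. If $x$ is an endpoint of $J$, it holds for $c$. Otherwise $J\cap L_n=\{x\}$ and $J$ has points on both sides of $x$. Then $b_n(J)=1$ and $b_n(J_{\le x})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}]
Composition with a continuous surjection $Y\to X$ embeds $\B_1(X)$ into $\B_1(Y)$. So Proposition \ref{p:gauge} gives (1)$\Rightarrow$(4). Proposition \ref{p:U} is (4)$\Rightarrow$(3). A Cantor set in $X$ is closed, so Theorem \ref{t:EV} gives (3)$\Rightarrow$(2). Characteristic functions give (2)$\Rightarrow$(1). Finally, (1)$\Rightarrow$(5) is trivial, and (5)$\Rightarrow$(4) follows from (1)$\Rightarrow$(4) and Proposition \ref{p:blend}.
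\end{proof}

\section{The higher Baire classes}\label{s:high}

All uncountable Polish spaces are Borel isomorphic. So in this section $L$ denotes a nonempty chain in $\Bor(2^\omega)$, and we write $<$ for $<_p$.

\subsection{Cuts defined by countable forcing}

We represent Borel functions by real codes. The relation $f<g$ is a conjunction of a $\Pi^1_1$ and a $\Sigma^1_1$ statement about the codes, so it is absolute for transitive models of $ZFC$. Consequently, a condition forces such a relation over an inner model $W$ containing the parameters iff it forces it over the universe. Indeed, a filter generic over the universe is generic over $W$, and the same reasoning applies to the negation.

\begin{definition}
A \emph{test} is a pair $(\PP,\tau)$, where $\PP$ is a forcing notion on a subset of $\omega$ and $\tau$ is a nice $\PP$-name forced to code a Borel function. For $p\in\PP$ put
\[
K_p^-=\{y\in L:p\Vdash y<\tau\},\qquad K_p^+=\{y\in L:p\Vdash\tau<y\}.
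\]
Two members of $L$ are \emph{equivalent for the test} if they belong to the same sets $K_p^\pm$.
\end{definition}

Each $K_p^-$ is an initial segment of $L$, and each $K_p^+$ is a final segment. A test is coded by a real. We identify countable forcing notions with copies on subsets of $\omega$. The following lemma is a form of Kunen's symmetry argument \cite{Kun}.

\begin{lemma}\label{l:test}
Let $W$ be an inner model containing the test $(\PP,\tau)$, let $H$ be $\PP$-generic over $W$, and let $x\in L$ be coded by $\tau[H]$.
\begin{enumerate}[(1)]
\item If $p\in H$, then $x\notin K_p^-\cup K_p^+$.
\item Let $y\in L$ have a code in $W$. If $y<x$, then $y\in K_p^-$ for some $p\in H$. If $y>x$, then $y\in K_p^+$ for some $p\in H$.
\end{enumerate}
In particular, no $y\neq x$ with a code in $W$ is equivalent to $x$ for this test.
\end{lemma}

\begin{proof}
Part (2) follows from the forcing theorem over $W$ and absoluteness.

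For (1), suppose that $p\in H$ and $x\in K_p^-$. Then $p$ forces $x<\tau$ over $W[H]$. So there is $q\in H$ with $q\le p$ such that $(q,p)$ forces $\tau_{\rm left}<\tau_{\rm right}$ in $\PP\times\PP$ over $W$. The condition $(q,q)$ forces the same inequality and, by symmetry, also its reverse. This is impossible. The proof for $K_p^+$ is the same.
\end{proof}

\subsection{The Cohen model}

The argument here is modelled on the proof that $\mathcal P(\omega)/\mathrm{fin}$ has the weak Freese--Nation property in this model \cite{FKS}. We use the known fact that, after adding $\aleph_2$ Cohen reals to a model of $CH$, there is no $\omega_2$-chain of Borel sets (\cite{Kun}; see \cite[Section 2]{EK}). Passing to subgraphs, we see that $L$ contains neither $\omega_2$ nor $\omega_2^*$.

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
By Lemma \ref{l:B2} and the countable interpolation of $\HH$, it suffices to find a tight well-ordering of $L$.

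Let $V_\delta$ be the model generated over the ground model by the first $\delta$ Cohen reals. Let $L_\delta$ consist of the members of $L$ with a code in $V_\delta$. Each $V_\delta$ with $\delta<\omega_2$ has $\aleph_1$ reals. If $\delta\in S$, each of these reals lies in an earlier model.

Let $C$ be the set of $\delta\in S$ such that, for every test in $V_\delta$, the set $L_\delta$ contains a coinitial subset of each $L\setminus K_p^-$ and a cofinal subset of each $L\setminus K_p^+$. All cofinalities and coinitialities in $L$ are at most $\omega_1$. Hence $C$ is unbounded in $\omega_2$, and it contains its limit points of cofinality $\omega_1$.

Let $\delta\in C$ and $x\in L\setminus L_\delta$. Only countably many further Cohen reals are needed to obtain a code of $x$. So Lemma \ref{l:test} applies with $W=V_\delta$ and a suitable test and filter $H$. For $p\in H$ we have $x\notin K_p^-$, so we can pick $y_p\in L_\delta\setminus K_p^-$ with $y_p<x$. By Lemma \ref{l:test}(2), the countable set $\{y_p:p\in H\}$ is cofinal in $(L_\delta)_{<x}$. In the same way, $(L_\delta)_{>x}$ has a countable coinitial subset.

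Now well-order $L$ according to the least $\delta\in C$ with $x\in L_\delta$, arranging each block in type at most $\omega_1$. By the closure of $C$, the predecessors of $x$ form the union of a countable set and countably many sets $L_\gamma$ with $\gamma\in C$ and $x\notin L_\gamma$. So the well-ordering is tight.
\end{proof}

\subsection{A model without a universal order}

We shall add a poset $M$ that has many long chains $L_h$, and embed it generically into $(\Q^\omega,<^*)$. To each chain $L$ of Borel functions we then attach a set $\Gamma\subset S$, in the style of the $\Gamma$-invariants of Eklof and Shelah. An embedding of $L_h$ into $L$ forces $\Gamma$ to contain almost all of a stationary set $S_h$. On the other hand, $\Gamma$ will always almost avoid one of the sets $S_h$.

\medskip
{\sc The ground model.} Let $V$ satisfy $CH$ and $\diamondsuit(S)$, as the constructible universe does. In $V$ put
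\[
T=(\omega_2\times\omega_1)^{<\omega_1},\qquad T_\delta=(\delta\times\omega_1)^{<\omega_1}.
\]
We call the second coordinate of a term of a sequence its \emph{colour}. We have $|T_\delta|\le\aleph_1$ for $\delta<\omega_2$, and $T_\delta=\bigcup_{\gamma<\delta}T_\gamma$ for $\delta\in S$. So $\diamondsuit(S)$ provides functions $h_\delta:T_\delta\to\omega_1$ such that, for every $h:T\to\omega_1$, we have $h|T_\delta=h_\delta$ for stationarily many $\delta\in S$.

For $\delta\in S$, fix a surjection $e_\delta:\omega_1\to\delta$ and define
\[
\eta_\delta(\alpha)=\bigl(e_\delta(\alpha),\,h_\delta(\eta_\delta|\alpha)\bigr)\qquad(\alpha<\omega_1).
\]
These sequences are distinct. Say that $\eta_\delta$ \emph{follows} $h:T\to\omega_1$ if $\eta_\delta(\alpha)$ has colour $h(\eta_\delta|\alpha)$ for every $\alpha$. For every $h\in V$, the set
\[
S_h=\{\delta\in S:\eta_\delta\text{ follows }h\}
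\]
is stationary.

A \emph{marker} is a sequence $u\cat(q,i)$ with $u\in T$, $q\in\Q$ and $i<\omega_1$, where $\Q$ is regarded as disjoint from $\omega_2$. Let $M$ consist of all markers and all the $\eta_\delta$. Let $M_\delta$ consist of the markers with $u\in T_\delta$ and the $\eta_\gamma$ with $\gamma<\delta$. No member of $M$ extends another.

\medskip
{\sc The first step.} Add Cohen reals $c=(c_v)_{v\in T}$, viewed as distinct irrational numbers. The \emph{value} of $z\in M$ at $\alpha$ is $c_{z|(\alpha+1)}$ if $z|(\alpha+1)\in T$, and it is $q$ if $z(\alpha)=(q,i)$ with $q\in\Q$.

Suppose that $z,z'\in M$ first differ at $\alpha$. Put $z\prec z'$ if $z(\alpha)$ and $z'(\alpha)$ have the same colour and $z$ has the smaller value at $\alpha$. Like any lexicographic ordering, $\prec$ is transitive. Two distinct elements are comparable exactly when their colours agree at their first difference. In particular,
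\[
L_h=\{\eta_\delta:\delta\in S_h\}
\]
is a chain.

\medskip
{\sc The second step.} Over $V[c]$, force with the following variant $\E$ of Farah's poset \cite{F} (see also \cite{FS}). A condition is a triple $p=(F_p,n_p,w_p)$, where $F_p\subset M$ is finite, $n_p\in\omega$ and $w_p:F_p\times n_p\to\Q$. Put $q\le p$ if $F_p\subset F_q$, $n_p\le n_q$, $w_p\subset w_q$, and
\[
w_q(z,k)<w_q(z',k)\quad\text{whenever $z\prec z'$ are in $F_p$ and }n_p\le k<n_q.
\]
Two conditions with the same $n$ that agree on their common domain are compatible, so $\E$ is ccc by the $\Delta$-system lemma. A generic filter $G$ gives an embedding $(M,\prec)\emb(\Q^\omega,<^*)$.

From now on we work in $V[c][G]$. This is a ccc extension of $V$ in which $\mathfrak c=\aleph_2$ and each $S_h$ with $h\in V$ is still stationary. By Lemma \ref{l:B2}, each such $L_h$ is representable in $\B_2(X)$.

\medskip
{\sc Intermediate models.} A \emph{support} is a countable set $A\subset T\cup M$ in $V$ with the following property. If $z,z'\in A\cap M$ first differ at $\alpha$, then those of $z|(\alpha+1)$ and $z'|(\alpha+1)$ that lie in $T$ belong to $A$. The ordering of $A\cap M$ can then be computed from $c|A$. Put
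\[
\E_A=\{p\in\E:F_p\subset A\},\qquad G_A=G\cap\E_A,\qquad V[A]=V[c|A][G_A].
\]

\begin{proposition}\label{p:free}
Let $R\subset A$ be supports. There are a countable forcing notion $\PP\in V[R]$ and a $\PP$-generic filter $H$ over $V[R]$ such that $V[A]=V[R][H]$. Moreover, $H$ is generic over $V[B]$ for every support $B$ that satisfies $A\cap B=R$ and the following condition:
\begin{enumerate}
\item[$(*)$] if $z\in(A\setminus R)\cap M$ and $z'\in(B\setminus R)\cap M$ are comparable, then some element of $R\cap M$ lies strictly between them.
\end{enumerate}
\end{proposition}

The proof is given in Section \ref{s:last}. Taking the smaller support to be empty shows that every $V[A]$ has $\aleph_1$ reals.

Suppose that, in $V$, $N$ is a countable elementary submodel of $H(\omega_3)$ containing $(\eta_\delta)_{\delta\in S}$. Then $N\cap(T\cup M)$ is a support, and so is its intersection with any $T_\delta\cup M_\delta$. Every real has a name involving only countably many members of $T\cup M$. It therefore lies in $V[N\cap(T\cup M)]$ whenever $N$ contains those members.

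\medskip
{\sc The invariant.} Fix the chain $L$. List it as $\{y_\zeta:\zeta<\omega_2\}$, allowing repetitions, and put $L_\delta=\{y_\zeta:\zeta<\delta\}$. List all tests in type $\omega_2$, and let $\sim_\xi$ denote equivalence for the $\xi$th test. Define
\[
\Gamma=\{\delta\in S:(\exists x\in L\setminus L_\delta)(\forall\xi<\delta)(\exists y\in L_\delta)\ x\sim_\xi y\}.
\]

\begin{lemma}\label{l:large}
If $h\in V$ and $L_h\emb L$, then $S_h\setminus\Gamma$ is nonstationary.
\end{lemma}

\begin{proof}
Let $j(\delta)$ be the image of $\eta_\delta$ under the embedding. For $u\in T$, put $Z_u=\{\delta\in S_h:u\subset\eta_\delta\}$. Say that an initial or final segment $K$ of $L$ \emph{splits} $u$ if $j(Z_u)$ meets both $K$ and its complement.

If neither of $u,v$ extends the other, then one of $j(Z_u)$ and $j(Z_v)$ lies entirely below the other. So $K$ cannot split both $u$ and $v$. Hence there is at most one $\delta\in S_h$ such that $K$ splits $\eta_\delta|\alpha$ for all $\alpha<\omega_1$. The relation $\sim_\xi$ is defined by countably many segments. Thus, for every $\delta\in S_h$ outside a countable set $X_\xi$, some $j(Z_{\eta_\delta|\alpha})$ lies in a single $\sim_\xi$-class.

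Almost every $\delta\in S_h$ has the following properties:
\begin{itemize}
\item $X_\xi\subset\delta$ for all $\xi<\delta$;
\item for $\gamma\in S_h$, we have $j(\gamma)\in L_\delta$ iff $\gamma<\delta$;
\item $\min Z_u<\delta$ whenever $u\in T_\delta$ and $Z_u\neq\emptyset$.
\end{itemize}
For such a $\delta$, the element $x=j(\delta)$ witnesses $\delta\in\Gamma$. Indeed, $x\notin L_\delta$. Given $\xi<\delta$, take $\alpha$ as above and $y=j(\min Z_{\eta_\delta|\alpha})$.
\end{proof}

\begin{lemma}\label{l:fibres}
There are a club $D$ and a regressive function $\varphi$ on $\Gamma\cap D$ such that $\eta_\gamma$ and $\eta_\delta$ are comparable whenever $\gamma\neq\delta$ and $\varphi(\gamma)=\varphi(\delta)$.
\end{lemma}

\begin{proof}
For $\delta\in\Gamma$, choose a witness $x_\delta$. Choose also a model $N_\delta\in V$ as above such that $\delta\in N_\delta$ and $x_\delta$ has a code in $V[A_\delta]$, where $A_\delta=N_\delta\cap(T\cup M)$. Put
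\[
R_\delta=A_\delta\cap(T_\delta\cup M_\delta),\qquad\rho_\delta=N_\delta\cap\omega_1.
\]
Apply Proposition \ref{p:free} to $R_\delta\subset A_\delta$. We obtain a test $(\PP_\delta,\tau_\delta)\in V[R_\delta]$ and a filter $H_\delta$ such that $\tau_\delta[H_\delta]$ codes $x_\delta$. Let $\xi_\delta$ be the index of this test.

There are only $\aleph_1$ supports contained in $T_\delta\cup M_\delta$, and their models contain $\aleph_1$ tests altogether. For $\delta\in S$, each of these supports is contained in an earlier $T_\gamma\cup M_\gamma$. So there is a club $D$ such that every $\delta\in\Gamma\cap D$ satisfies $\xi_\delta<\delta$ and
\[
x_\gamma\in L_\delta,\quad A_\gamma\subset T_\delta\cup M_\delta\qquad\text{for all }\gamma\in\Gamma\cap\delta.
\]
By the choice of $x_\delta$, there is $\zeta_\delta<\delta$ with $x_\delta\sim_{\xi_\delta}y_{\zeta_\delta}$. Fix an injective coding of the tuples
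\[
(R_\delta,\ \eta_\delta|\rho_\delta,\ \xi_\delta,\ \zeta_\delta)
\]
by ordinals below $\omega_2$, defined on all tuples of this kind. Let $\varphi(\delta)$ be the code of the tuple of $\delta$. By the closure argument, $\varphi$ is regressive after shrinking $D$.

Suppose that $\gamma<\delta$ have the same tuple and that $\eta_\gamma,\eta_\delta$ are incomparable. Write $R$, $\rho$ and $\xi$ for the common values. We have $A_\delta\cap A_\gamma=R$. We now verify $(*)$ for $A=A_\delta$ and $B=A_\gamma$.

Let $z\in A_\delta\setminus R$ and $z'\in A_\gamma\setminus R$ be comparable members of $M$ that first differ at $\alpha$. Put $u=z|\alpha$. Since $z'\in M_\delta$, we have $u\in T_\delta$. We claim that $\alpha<\rho$.

{\bf Case 1.} $z\neq\eta_\delta$. As $z\notin M_\delta$, some term of $z$ has an ordinal $\ge\delta$ as its first coordinate. The position of the first such term belongs to $N_\delta$, so it is less than $\rho$. It is at least $\alpha$, because $u\in T_\delta$.

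{\bf Case 2.} $z=\eta_\delta$. Then $z'\neq\eta_\gamma$ by our assumption. Both $z'$ and $\eta_\gamma$ belong to $N_\gamma$, so they first differ below $\rho$. Since $\eta_\gamma|\rho=\eta_\delta|\rho$, again $\alpha<\rho$.

It follows that $u$ and the colour $i$ of $z(\alpha)$ belong to $N_\delta$. Hence all the markers $u\cat(q,i)$ belong to $R$. If $q$ is a rational strictly between the values of $z$ and $z'$ at $\alpha$, then this marker lies between $z$ and $z'$. This proves $(*)$.

By Proposition \ref{p:free}, $H_\delta$ is generic over $V[A_\gamma]$. That model contains the $\xi$th test and a code of $x_\gamma$. Also $x_\gamma\neq x_\delta$, since only the former lies in $L_\delta$. So Lemma \ref{l:test} gives $x_\gamma\not\sim_\xi x_\delta$. But both are equivalent to $y_{\zeta_\gamma}=y_{\zeta_\delta}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
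Take $D$ and $\varphi$ from Lemma \ref{l:fibres}. Fix $\nu<\omega_2$ and $u\in T$. All sequences $\eta_\delta\supset u$ with $\varphi(\delta)=\nu$ have the same colour in the term following $u$. Indeed, two of them either agree in that term, or first differ there and are comparable. So there is $g_\nu:T\to\omega_1$ that is followed by every $\eta_\delta$ with $\varphi(\delta)=\nu$.

Put $k(u)=g_\nu(u)$ if $u$ has a last term and its first coordinate is $\nu$. Otherwise put $k(u)=0$. By the ccc, there is a function in $V$ assigning to each $u$ a countable set that contains $k(u)$. Hence some $h:T\to\omega_1$ in $V$ satisfies $h(u)\neq k(u)$ for all $u$.

Let $\delta\in\Gamma\cap D$. Since $\varphi(\delta)<\delta$, there is an $\alpha$ with $e_\delta(\alpha)=\varphi(\delta)$. For $u=\eta_\delta|(\alpha+1)$, the next term of $\eta_\delta$ has colour $k(u)\neq h(u)$. Thus $\delta\notin S_h$.

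We have shown that $S_h\cap D\cap\Gamma=\emptyset$. As $S_h$ is stationary, Lemma \ref{l:large} shows that $L_h$ is not representable in $L$, although it is representable in $\B_2(X)$.
\end{proof}

\section{Partially ordered families}\label{s:poset}

We prove Theorem \ref{t:poset}. Extending functions by zero, we may assume that $X=2^\omega$. Put $a_x=\chi_{\{x\}}$ and $b_x=1-a_x$. Then $a_x\le b_y$ iff $x\neq y$.

\subsection{Sequences of upper semicontinuous functions}

Suppose that $USC^{<\omega_1}_{\searrow0}(Y)$ contains a copy of the poset $\{a_x,b_x:x\in2^\omega\}$. Let $\delta$ be the first place where the sequences in the copy do not all agree. Let $K$ be the set of elements with a given $\delta$th term. Each element outside $K$ compares in the same way with all members of $K$.

If $K$ contains two of the $a$'s or two of the $b$'s, it therefore contains both an $a$ and a $b$. In that case it contains everything, which contradicts the choice of $\delta$. So the $\delta$th terms are distinct, and they form a copy of the poset or of its reverse.

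In either case we get upper semicontinuous functions $u_x,v_x$ with $u_x\le v_y$ iff $x\neq y$. For each $x$, choose a set from a countable base of $Y\times\R$ that meets the subgraph of $u_x$ and misses the closed subgraph of $v_x$. These sets are distinct for distinct $x$, a contradiction.

\subsection{Ambiguous sets}

Suppose that $\Phi:\B_1(2^\omega)\to\amb(Y)$ is an isomorphism onto its image. Pick $j(x)\in\Phi(a_x)\setminus\Phi(b_x)$. A Baire class $1$ function $f:2^\omega\to[0,1]$ \emph{accepts} $x$ if $j(x)\in\Phi(f)$, and \emph{rejects} $x$ otherwise. Acceptance is preserved when $f$ increases. Moreover, $f$ accepts $x$ if $f(x)=1$, and rejects $x$ if $f(x)=0$.

The graph of $j$ has a nonempty subset without isolated points. Let $Z\subset2^\omega$ be its projection. We call the metric and topology that $Z$ inherits from the graph \emph{fine}. An open set $O\subset2^\omega$ \emph{reaches} $x\in Z$ if $x$ is a fine accumulation point of $O\cap Z$. We use the following observation.
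\begin{enumerate}
\item[$(\dagger)$] If $O$ reaches every point of a finite set $\Sigma\subset Z$, then there are disjoint open sets $O_0,O_1\subset O\setminus\Sigma$, both reaching every point of $\Sigma$, such that each $O_i\cup\Sigma$ is closed.
\end{enumerate}
To see this, take sequences in $(O\cap Z)\setminus\Sigma$ converging finely to the points of $\Sigma$. Surround their terms by small disjoint clopen sets, and assign these alternately to $O_0$ and $O_1$.

A \emph{position} is a triple $(\Sigma,O,g)$ with the following properties. The set $\Sigma\subset Z$ is finite. The set $O$ is open, is disjoint from $\Sigma$ and reaches every point of $\Sigma$, and $O\cup\Sigma$ is closed. The function $g:2^\omega\to[0,1]$ is of Baire class $1$ and vanishes on $O$. A position $(\Sigma',O',g')$ \emph{extends} $(\Sigma,O,g)$ if $\Sigma\subset\Sigma'$, $O'\cup\Sigma'\subset O\cup\Sigma$, and $g'=g$ outside $O$.

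A point $x\in O\cap Z$ is \emph{$m$-acceptable} at $(\Sigma,O,g)$ if there is an extension $(\Sigma\cup\{x\},O',g')$ such that $g'(x)=m$ and $g'$ accepts $x$. It is \emph{$m$-rejectable} if there is such an extension in which $g'(x)=m$ and $g'+\chi_{O'}$ rejects $x$.

\begin{lemma}\label{l:either}
For each $m\in[0,1]$, every $x\in O\cap Z$ is $m$-acceptable or $m$-rejectable. It is always $1$-acceptable and $0$-rejectable.
\end{lemma}

\begin{proof}
Apply $(\dagger)$ to $\Sigma\cup\{x\}$ and put $k=g+ma_x+\chi_{O_0}$. If $k$ accepts $x$, use $(\Sigma\cup\{x\},O_1,k)$. Otherwise use $(\Sigma\cup\{x\},O_0,k-\chi_{O_0})$.
\end{proof}

Let $W\subset Z$ be finely open. Call $(W,[a,b])$ \emph{persistent} at a position if, at every extension $(\Sigma',O',g')$, the $b$-acceptable points and the $a$-rejectable points are both finely dense in $W\cap O'$. Persistence passes to extensions and to finely open subsets of $W$.

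\begin{lemma}\label{l:halve}
Let $(W,I)$ be persistent at $(\Sigma,O,g)$, with $W\cap O\neq\emptyset$. Then there are an extension $(\Sigma,O^*,g^*)$, a finely open $W^*\subset W$ meeting $O^*$, and a closed half $I^*$ of $I$ such that $(W^*,I^*)$ is persistent at this extension.
\end{lemma}

\begin{proof}
Let $I=[a,b]$, with midpoint $m$. If $(W,[a,m])$ is persistent, we are done. Otherwise there are an extension $p'=(\Sigma',O',g')$ and a nonempty finely open $W^*\subset W\cap O'$ containing no point that is $m$-acceptable at $p'$. Choose a clopen set $C$ that meets $W^*$ and satisfies $C\cap\Sigma'=\Sigma$. Put $p^*=(\Sigma,O'\cap C,g')$. This extends the original position.

Suppose that $x\in W^*$ is $m$-acceptable at some extension of $p^*$, with witness $(\Sigma'',O'',g'')$. The open set $O''\cup(O'\setminus C)$ reaches every point of $\Sigma'\cup\{x\}$, and $g''$ vanishes on it. Also $g''=g'$ outside $O'$. Shrinking this open set by $(\dagger)$, we see that $x$ is $m$-acceptable at $p'$, a contradiction. By Lemma \ref{l:either}, $(W^*,[m,b])$ is therefore persistent at $p^*$.
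\end{proof}

We now construct successively extending positions $p_n=(\Sigma_n,O_n,g_n)$, where $\Sigma_n=\{x_0,\dots,x_n\}$. We also choose clopen sets $C_n\ni x_n$, finely open sets $W_n\ni x_n$ and intervals $I_n\ni g_n(x_n)$, such that $(W_n,I_n)$ is persistent at $p_n$. Each $x_n$ with $n>0$ will have an earlier point as its parent.

Start with any $x_0\in Z$ and a witness $p_0$ that $x_0$ is $1$-acceptable at $(\emptyset,2^\omega,0)$. Put $C_0=2^\omega$, $W_0=Z$ and $I_0=[0,1]$.

At step $n$ we are given $k<n$, a rational $\varepsilon>0$ and a demand, either ``accept'' or ``reject''. We arrange that every such triple is treated at some step. Choose a clopen $C$ with $x_k\in C\subset C_k$ that contains no other earlier point and misses every earlier $C_l$ not containing $x_k$. Let $W$ be the intersection of $W_k\cap C$ with the fine $\varepsilon$-ball around $x_k$. It meets $O_{n-1}$, so Lemma \ref{l:halve} applies to $(W,I_k)$ at $p_{n-1}$. Call the resulting pair $(W_n,I_n)$.

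At the resulting position, choose $x_n\in W_n$ acceptable at the right endpoint of $I_n$, or rejectable at its left endpoint, according to the demand. Let $p_n$ be a witness. Make $x_k$ the parent of $x_n$, and choose a clopen neighbourhood $C_n\subset C\setminus\{x_k\}$ of $x_n$.

By induction, the sets belonging to the children of $x_k$ are disjoint subsets of $C_k\setminus\{x_k\}$. Let $\psi_r(t)=g_n(x_n)$, where $x_n$ is the deepest point of depth at most $r$ with $t\in C_n$. The function $\psi_r$ is constant on each member of a countable closed cover, so it is of Baire class $1$. The intervals are halved at each level, so $|\psi_{r+1}-\psi_r|\le2^{-r}$. Hence $\psi=\lim_r\psi_r$ is of Baire class $1$, and $\psi(x_n)=g_n(x_n)$ for every $n$.

The closed sets $F_n=O_n\cup\Sigma_n$ decrease. Put $f=g_n$ outside $F_n$, for every $n$, and $f=\psi$ on $\bigcap_nF_n$. Then $f$ is of Baire class $1$ on each member of a countable cover by $F_\sigma$ sets, and so on $2^\omega$. It agrees with $g_n$ outside $O_n$. Thus $g_n\le f\le g_n+\chi_{O_n}$, and $f$ meets every demand.

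Consequently, both the accepted and the rejected points are finely dense in $\{x_n:n\in\omega\}$. So $\Phi(f)$ and its complement are both dense in the closure of $\{j(x_n):n\in\omega\}$. They are disjoint $G_\delta$ sets, which contradicts the Baire category theorem. This completes the proof of Theorem \ref{t:poset}. \qed

\section{Proof of Proposition \ref{p:free}}\label{s:last}

We first work over $V[c]$. For $p\in\E$ and any set $A$, let $p|A$ be obtained by restricting $F_p$ to $A$ and keeping $n_p$. A strictly increasing rational-valued map on a subset of a finite poset extends to such a map on the whole poset. Applying this to $F_p$ at each $k\in[n_p,n_q)$ gives:
\begin{enumerate}
\item[$(\ddagger)$] if $q\in\E_A$ and $q\le p|A$, then there is $s\le p$ with $s|A=q$.
\end{enumerate}
So the restriction maps are projections. In particular, $G_A$ is $\E_A$-generic over $V[c]$. For $R\subset A$, it is generic over $V[c][G_R]$ for the quotient
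\[
\E_A/G_R=\{p\in\E_A:p|R\in G_R\}.
\]

\begin{lemma}\label{l:mutual}
If $A\cap B=R$ and $(*)$ holds, then $G_A$ is generic for $\E_A/G_R$ over $V[c][G_B]$.
\end{lemma}

\begin{proof}
Let $D\in V[c][G_B]$ be dense and open in $\E_A/G_R$, and suppose that $G_A$ misses $D$. Some $p\in G_{A\cup B}$ forces this in $\E_{A\cup B}/G_B$. By genericity over $V[c]$, we may assume that $F_p$ contains an element of $R$ between any comparable $z\in F_p\setminus B$ and $z'\in F_p\setminus A$. Here we use $(*)$, and the fact that adding elements of $R$ creates no new such pairs.

Choose $q\le p|A$ in $D$, and then $t\in G_B$ below both $p|B$ and $q|R$. By $(\ddagger)$, there is $q'\le q$ in $\E_A$ with $q'|R=t|R$. Then $q'\in D$ and $n_{q'}=n_t$. The union $s$ of $q'$ and $t$ is a condition with $s|A=q'$ and $s|B=t$.

We check that $s\le p$. The required inequalities hold for pairs within $A$ and for pairs within $B$. For the remaining pairs, they follow through the intermediate elements of $F_p\cap R$. Thus $s$ is an extension of $p$ in $\E_{A\cup B}/G_B$ which forces $G_A$ to meet $D$, a contradiction.
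\end{proof}

Now let $R\subset A$ be supports. In $V[R]$, let $\PP$ be the two-step iteration that first adds the Cohen reals indexed by $(A\setminus R)\cap T$ and then forces with $\E_A/G_R$. This makes sense because $c|A$ determines the ordering of $A\cap M$. As conditions we take pairs consisting of a Cohen condition and an actual triple $p\in\E_A$ with $p|R\in G_R$. So $\PP$ is countable, and its ordering is the same in all larger models. Let $H$ be the filter given by $c|(A\setminus R)$ and $G_A$. Then $V[R][H]=V[A]$.

Let $B$ be a support as in the proposition; the choice $B=R$ is allowed. The poset $\E_B$ belongs to $V[c|B]$, and $G_B$ is generic for it over $V[c]$. By the product lemma, $c|(T\setminus B)$ is Cohen generic over $V[B]$. In particular, so is $c|(A\setminus R)$. By Lemma \ref{l:mutual}, $G_A$ is generic for $\E_A/G_R$ over $V[c][G_B]$, and hence over its submodel $V[B][c|(A\setminus R)]$. Therefore $H$ is $\PP$-generic over $V[B]$. \qed

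\section{Open problems}\label{s:open}

The Main Theorem rules out a $ZFC$ characterization of the chains in the higher classes by means of a universal order. It does not rule out criteria of other kinds, and it leaves the following questions.

\begin{problem}
Does $ZFC$ prove that every chain of Borel functions is representable in $\B_2(\R)$? Does the Proper Forcing Axiom decide whether $\B_2(\R)$ has a universal linear order?
\end{problem}

Theorem \ref{t:one} answers \cite[Problem 7.3]{EV} only for the spaces it covers. Some hypothesis is necessary, since $\omega_1\emb\B_1(X)$ for certain separable metrizable spaces \cite{EK}.

\begin{problem}
For which separable metrizable spaces $X$ does every chain of $\B_1(X)$ have a gauge?
\end{problem}

Finally, Theorem \ref{t:poset} excludes the two proposed posets but offers no replacement.

\begin{problem}
Is there a criterion, analogous to the existence of a gauge, for a poset to be isomorphic to a subposet of $\B_1(X)$?
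\end{problem}

\end{document}
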